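\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}
  {\end{proof}}

\newcommand{\DC}{\textsc{Disconnected Cut}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Disconnected cuts in 3-colourable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of Martin, Paulusma and van Leeuwen by showing that it is
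NP-complete to decide whether a $K_4$-free graph has a disconnected cut. This
was the last open case among the classes defined by one forbidden induced
subgraph on at most four vertices. Hardness holds already for $3$-colourable
graphs of diameter two, where it excludes a $2^{o(n)}$-time algorithm under the
Exponential Time Hypothesis. The proof is elementary and self-contained: we
replace every vertex with a triangle, and recover a cut of the original graph
by a majority vote. By contrast, bounding the independence number instead of
the clique number always makes the problem tractable.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{cut} of a connected graph $G$ is a set $U$ of vertices such that $G-U$
has at least two components. Finding a cut is easy, and remains so if the cut
is required to be a clique. The picture changes when the cut is itself required
to fall apart.

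\subsection{From triangle-free graphs to \texorpdfstring{$K_4$}{K4}-free graphs}

\begin{definition}[Disconnected cut]
A set $U$ of vertices of a connected graph $G$ is a \emph{disconnected cut} if
both $G[U]$ and $G-U$ have at least two components. The problem \DC{} asks
whether a given connected graph has such a set.
\end{definition}

This problem arose independently in several guises. It asks for a
vertex-surjective homomorphism to the $4$-cycle with a loop at every vertex;
see~\cite{BKM} for a survey of such problems. In the complement, it asks for a
\emph{$2K_2$-partition}, that is, a partition of the vertices into non-empty
sets $X,X',Y,Y'$ with $X$ complete to $X'$ and $Y$ complete to $Y'$. This was
the only case left open in the study of partitions into four non-empty parts by
Dantas et al.~\cite{DFGK}. Its complexity was eventually determined.

\begin{theorem}[Martin and Paulusma~\cite{MP}]\label{thm:MP}
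\DC{} is NP-complete.
\end{theorem}

Many restrictions of the input are tractable~\cite{DMS,FMPS,MPL}. A graph is
\emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Fleischner et
al.~\cite{FMPS} showed that \DC{} is solvable in polynomial time on
triangle-free graphs. Martin, Paulusma and van Leeuwen did the same for
claw-free graphs, and went on to treat all small forbidden graphs but one.

\begin{theorem}[Martin, Paulusma and van Leeuwen~\cite{MPL}]\label{thm:MPL}
For every graph $H\neq K_4$ on at most four vertices, \DC{} is solvable in
polynomial time on $H$-free graphs.
\end{theorem}

They left the case $H=K_4$ as an open problem. The closest result since then is
due to Krithika, Sharma and Tale~\cite{KST}, who proved that it is NP-complete
to decide whether a $K_4$-free graph of diameter two can be contracted to a
$4$-cycle. This amounts to finding a disconnected cut $U$ such that $G[U]$ and
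$G-U$ have \emph{exactly} two components each. As they point out, their theorem
suggests that \DC{} is hard on $K_4$-free graphs, but does not imply it.

We settle the problem in a stronger form. We write ETH for the Exponential Time
Hypothesis.

\begin{theorem}\label{thm:main}
\DC{} is NP-complete on $3$-colourable graphs of diameter two. Under ETH, it
cannot be solved in time $2^{o(n)}$ on such graphs with $n$ vertices, even if a
$3$-colouring is given.
\end{theorem}

None of these parameters can be improved. Bipartite graphs are triangle-free,
graphs of diameter one have no cut, and trying all vertex subsets takes time
$2^n\cdot n^{O(1)}$.

The main step is Theorem~\ref{thm:tripling} in Section~\ref{sec:majority},
which turns any instance into an equivalent $3$-colourable instance with three
times as many vertices. Together with Theorem~\ref{thm:MP}, this already gives
NP-completeness on $K_4$-free graphs. To obtain the lower bound under ETH, we
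give in Section~\ref{sec:reduction} a direct reduction from \textsc{3-Sat} with
a linear number of vertices. Our proof is therefore independent of
Theorem~\ref{thm:MP}.

\subsection{Consequences}\label{sec:consequences}

Since $3$-colourable graphs are $K_4$-free, Theorems~\ref{thm:MPL}
and~\ref{thm:main} combine into a dichotomy.

\begin{corollary}
Let $H$ be a graph on at most four vertices. On $H$-free graphs, \DC{} is
NP-complete if $H=K_4$, and is solvable in polynomial time otherwise.
\end{corollary}

A second dichotomy concerns \emph{$F$-colourable} graphs, that is, graphs with a
homomorphism to a fixed simple graph $F$. If $F$ is triangle-free then so are
all these graphs, and otherwise they include all $3$-colourable graphs.

\begin{corollary}
On $F$-colourable graphs, \DC{} is NP-complete if $F$ contains a triangle, and
is solvable in polynomial time otherwise.
\end{corollary}

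Theorem~\ref{thm:main} also carries over to the other forms of the problem. A
\emph{compaction} to the looped $4$-cycle is a homomorphism that covers its four
non-loop edges. In diameter two, every vertex-surjective homomorphism to this
cycle is a compaction (see Lemma~\ref{lem:edges}).

\begin{corollary}
It is NP-complete to decide whether a $3$-colourable graph of diameter two has a
compaction to the looped $4$-cycle, and whether a graph covered by three cliques
has a $2K_2$-partition.
\end{corollary}

The graphs built in Section~\ref{sec:reduction} have no induced $P_{20}$, where
$P_k$ is the path on $k$ vertices. This yields a second family of hard classes.

\begin{corollary}\label{cor:H}
If $H$ is not $3$-colourable or contains an induced $P_{20}$, then \DC{} is
NP-complete on $H$-free graphs.
\end{corollary}

Excluding a large independent set has a different effect from excluding a large
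clique. In Section~\ref{sec:algorithm} we solve \DC{} in time $n^{4r+O(1)}$ on
graphs of independence number at most $r$. Thus, when $H$ is complete or
edgeless, the hard cases are the complete graphs on at least four vertices, and
all other cases are polynomial.

\section{A majority vote}\label{sec:majority}

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of a
vertex $v$, and $N[v]$ for $N(v)\cup\{v\}$. A set is \emph{complete} to another
if all edges between them are present. Note that a graph has diameter at most
two if and only if $N[u]\cap N[v]\neq\emptyset$ for all vertices $u$ and $v$.

It is convenient to work with homomorphisms rather than cuts.

\begin{definition}[Labelling]
Two elements of $\Z_4$ are \emph{opposite} if they differ by $2$. A
\emph{labelling} of a graph $G$ is a map $\varphi\colon V(G)\to\Z_4$ under which
no two adjacent vertices receive opposite labels. It is \emph{onto} if all four
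labels are used.
\end{definition}

If $\varphi$ is an onto labelling, then so are $c+\varphi$ and $c-\varphi$ for
every $c\in\Z_4$. We will often use the fact that a vertex with neighbours
labelled $i$ and $i+1$ is itself labelled $i$ or $i+1$. The next three lemmas
are known~\cite{FMPS,MP}, and we include their short proofs.

\begin{lemma}\label{lem:labelling}
A connected graph has a disconnected cut if and only if it has an onto
labelling.
\end{lemma}

\begin{proof}
Given a disconnected cut $U$, label one component of $G[U]$ with $0$ and the
others with $2$, and label one component of $G-U$ with $1$ and the others with
$3$. Conversely, in an onto labelling the vertices labelled $0$ or $2$ form a
disconnected cut.
\end{proof}

\begin{lemma}\label{lem:far}
Every connected graph of diameter at least three has an onto labelling.
\end{lemma}

\begin{proof}
Take two vertices $u$ and $v$ at distance three. Label $u$ with $0$, its
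neighbours with $1$, the vertex $v$ with $3$, and all other vertices with $2$.
\end{proof}

\begin{lemma}\label{lem:edges}
In an onto labelling of a graph of diameter at most two, for every $i\in\Z_4$
there is an edge whose ends are labelled $i$ and $i+1$.
\end{lemma}

\begin{proof}
Take vertices labelled $i$ and $i+1$. If they are not adjacent, then they have a
common neighbour. It is labelled $i$ or $i+1$, so it forms the desired edge with
one of them.
\end{proof}

We now describe the transformation.

\begin{definition}[Tripling]
The \emph{tripling} $T(G)$ of a graph $G$ has vertex set $V(G)\times\{1,2,3\}$,
and $(u,i)$ is adjacent to $(v,j)$ if and only if $i\neq j$ and $u\in N[v]$. The
\emph{fibre} of a vertex $u$ of $G$ is the triangle $\{u\}\times\{1,2,3\}$.
\end{definition}

This is the categorical product of $K_3$ with the graph obtained from $G$ by
adding all loops. Multiplying by $K_3$ is a standard way to bound the chromatic
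number; see~\cite{HN}. The difficulty is that $T(G)$ has many more labellings
than $G$, and a label may be used by a single vertex of a single fibre. We show
that this creates no false solution.

\begin{theorem}\label{thm:tripling}
Let $G$ be a connected graph. Then $T(G)$ is connected and $3$-colourable, and
it has a disconnected cut if and only if $G$ has one. If $G$ has diameter at
most two, then so does $T(G)$.
\end{theorem}

\begin{proof}
The second coordinate is a proper $3$-colouring. The graph $T(G)$ is connected,
as fibres are triangles and the fibres of adjacent vertices are joined by an
edge. If $w\in N[u]\cap N[v]$ and $\ell\notin\{i,j\}$, then $(w,\ell)$ is
adjacent to both $(u,i)$ and $(v,j)$. This proves the statement on the diameter.

By Lemma~\ref{lem:labelling}, it remains to compare onto labellings. If
$\varphi$ is an onto labelling of $G$, then $(u,i)\mapsto\varphi(u)$ is an onto
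labelling of $T(G)$. Conversely, let $\psi$ be an onto labelling of $T(G)$. By
Lemma~\ref{lem:far}, we may assume that $G$ has diameter at most two.

Any three distinct labels include two opposite ones, so a fibre carries at most
two distinct labels. Hence, for every $u\in V(G)$, exactly one label appears at
least twice in the fibre of $u$. Call it $\varphi(u)$. As the fibre is a
triangle, no label in it is opposite to $\varphi(u)$.

\begin{claim}\label{cl:valid}
The map $\varphi$ is a labelling of $G$.
\end{claim}

\begin{claimproof}
Let $uv$ be an edge of $G$. Choose $i$ with $\psi(u,i)=\varphi(u)$. At least two
indices $j$ satisfy $\psi(v,j)=\varphi(v)$, so one of them differs from $i$. For
this index, $(u,i)$ and $(v,j)$ are adjacent. Hence $\varphi(u)$ and
$\varphi(v)$ are not opposite.
\end{claimproof}

Suppose for a contradiction that $\varphi$ is not onto. Adding a constant to
$\psi$ adds the same constant to $\varphi$, so we may assume that $\varphi$ does
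not use the label $3$.

\begin{claim}\label{cl:spread}
Let $(u,i)$ be a vertex with $\psi(u,i)=3$ and $\varphi(u)=0$, and let
$w\in N[u]$. Then $\psi(w,\ell)\in\{0,3\}$ for every $\ell\neq i$, and
$\varphi(w)=0$.
\end{claim}

\begin{claimproof}
The two other vertices in the fibre of $u$ are labelled $0$. Let $\ell\neq i$,
and let $\ell'$ be the index distinct from $i$ and $\ell$. The vertex $(w,\ell)$
is adjacent to $(u,i)$ and $(u,\ell')$, which are labelled $3$ and $0$. Hence
$\psi(w,\ell)\in\{0,3\}$. The label $\varphi(w)$ appears twice in the fibre of
$w$, so it appears at an index other than $i$. Therefore
$\varphi(w)\in\{0,3\}$, and $\varphi$ does not use $3$.
\end{claimproof}

Since $\psi$ is onto, there is a vertex $(u,i)$ with $\psi(u,i)=3$. The label
$\varphi(u)$ is neither $3$ nor its opposite, so it is $0$ or $2$. Replacing
$\psi$ with $2-\psi$ exchanges $0$ and $2$ and fixes $1$ and $3$, so we may
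assume that $\varphi(u)=0$.

There is also a vertex $(v,j)$ with $\psi(v,j)=2$. Choose $w\in N[u]\cap N[v]$
and $\ell\notin\{i,j\}$. By Claim~\ref{cl:spread}, we have $\varphi(w)=0$ and
$\psi(w,\ell)\in\{0,3\}$. As $(w,\ell)$ is adjacent to $(v,j)$, its label is not
$0$, so $\psi(w,\ell)=3$. We may thus apply Claim~\ref{cl:spread} a second time,
with $(w,\ell)$ in place of $(u,i)$. Since $v\in N[w]$, this gives
$\varphi(v)=0$. But the fibre of $v$ carries the opposite label $2$, a
contradiction.

Hence $\varphi$ is onto, and Claim~\ref{cl:valid} concludes the proof.
\end{proof}

\section{A reduction of linear size}\label{sec:reduction}

Thanks to Theorem~\ref{thm:tripling}, we are free to use large cliques. As in
the work of Vikas on compaction~\cite{Vikas} and in the proof of
Theorem~\ref{thm:MP}, the plan is to force a fixed $4$-cycle to receive all four
labels.

\begin{theorem}\label{thm:reduction}
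Given a \textsc{3-Sat} formula $\Phi$ with $p\geq1$ variables and $q$ clauses,
one can build in polynomial time a $P_{20}$-free graph $G$ of diameter two with
$32p+27q+4$ vertices, such that $G$ has a disconnected cut if and only if $\Phi$
is satisfiable.
\end{theorem}

\begin{proof}
We first rewrite $\Phi$ as a system of triples. We may assume that each clause
lists exactly three literals, possibly with repetitions. Let $X$ consist of the
$2p$ literals, one new element $c$ for each clause, and two elements $\top$ and
$\bot$. Let $\mathcal R$ consist of
\begin{itemize}
\item the triples $(v,\bar v,\top)$ and $(v,\bar v,\bot)$ for each variable $v$,
and
\item the triples $(\ell_1,\ell_2,c)$ and $(c,\ell_3,\top)$ for each clause
$\ell_1\vee\ell_2\vee\ell_3$, where $c$ is the element of this clause.
\end{itemize}
A \emph{solution} assigns a truth value to every element of $X$ so that $\top$
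is true, $\bot$ is false, and in each triple $(x,y,z)\in\mathcal R$ the value of
$z$ equals that of $x$ or that of $y$. The two triples of a variable say that
$v$ and $\bar v$ have different values. The two triples of a clause can be
satisfied by a choice of $c$ if and only if one of its literals is true. So
$\Phi$ is satisfiable if and only if there is a solution.

We now define the vertices of $G$. Let $M$ consist of $X$ and of two new
vertices $w_\tau^+$ and $w_\tau^-$ for each $\tau\in\mathcal R$. Put
$M^*=M\setminus\{\top,\bot\}$. Note that the first two entries of every triple
lie in $M^*$. The vertex set of $G$ consists of $M$, two vertices $s$ and $t$,
and the sets
\[
A=\{a_m^+,a_m^- : m\in M^*\}\cup\{a_\tau : \tau\in\mathcal R\},\quad
B^+=\{b_m^+ : m\in M^*\},\quad
B^-=\{b_m^- : m\in M^*\}.
\]
We write $B=B^+\cup B^-$. The edges of $G$ are as follows.
\begin{enumerate}[(E1)]
\item The vertex $s$ is complete to $A\cup M$, and $t$ is complete to $B\cup M$.
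\item The sets $B^+\cup\{\top\}$ and $B^-\cup\{\bot\}$ are cliques.
\item For each $m\in M^*$, the sets $\{m,a_m^+,b_m^-\}$ and $\{m,a_m^-,b_m^+\}$
are triangles, $a_m^+$ is adjacent to $\top$, and $a_m^-$ is adjacent to $\bot$.
\item For each $\tau=(x,y,z)\in\mathcal R$, the sets
$\{a_\tau,b_x^+,w_\tau^+\}$ and $\{a_\tau,b_y^-,w_\tau^-\}$ are triangles, and
$a_\tau$ is adjacent to $z$.
\end{enumerate}
We have $|\mathcal R|=2p+2q$ and $|M^*|=6p+5q$, so $G$ has
$4+5|M^*|+|\mathcal R|=32p+27q+4$ vertices. Observe that every vertex of
$A\cup B$ has a neighbour in $M$, and that the ends of every edge between $A$
and $B$ have a common neighbour in $M$.

\begin{lemma}\label{lem:shape}
The graph $G$ has diameter two and is $P_{20}$-free.
\end{lemma}

\begin{proof}
The vertices $s$ and $t$ are not adjacent. By (E1), it suffices to bound the
distance between a vertex of $A\cup\{s\}$ and a vertex of $B\cup\{t\}$. Each
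vertex of $A\cup\{s\}$ has a neighbour in each of the two cliques of (E2), and
$t$ is complete to both cliques. So this distance is at most two.

Let $P$ be an induced path. Each of the cliques $B^+\cup\{\top,t\}$ and
$B^-\cup\{\bot\}$ contains at most two vertices of $P$, and two such vertices
are consecutive on $P$. If $P$ contains $s$, then it has at most two vertices in
$A\cup M$, hence at most seven in total. Otherwise, deleting the two cliques
from $P$ leaves at most three subpaths, all in $G[A\cup M^*]$. In this subgraph,
the vertices $a_m^+$ and $a_m^-$ are leaves attached to $m$, the sets $A$ and
$M^*$ are independent, and each vertex of $M^*$ is adjacent to at most one
vertex of the form $a_\tau$. Its components are thus trees of radius at most
two, and its paths have at most five vertices. Hence $P$ has at most
$4+3\cdot5=19$ vertices.
\end{proof}

The labels around a vertex $m\in M^*$ will follow one of the two rows of
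Table~\ref{tab:labels}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|cc|cc}
 & $m$ & $a_m^+$ & $b_m^-$ & $a_m^-$ & $b_m^+$\\ \hline
true  & $1$ & $1$ & $2$ & $0$ & $1$\\
false & $3$ & $0$ & $3$ & $3$ & $2$
\end{tabular}
\caption{The labels around $m\in M^*$ when $s,\top,t,\bot$ are labelled
$0,1,2,3$.}
\label{tab:labels}
\end{table}

\begin{lemma}\label{lem:complete}
If there is a solution, then $G$ has an onto labelling.
\end{lemma}

\begin{proof}
Label $s,\top,t,\bot$ with $0,1,2,3$, respectively. For each $m\in X\cap M^*$,
use the row of Table~\ref{tab:labels} given by the value of $m$.

Consider a triple $\tau=(x,y,z)$. If $x$ is true and $y$ is false, then $b_x^+$,
$b_y^-$ and $z$ all have odd labels, and we label $a_\tau$ with $0$. Otherwise
we give $a_\tau$ the label of $z$. In that case, the labels of $b_x^+$, $b_y^-$
and $a_\tau$ are
\begin{itemize}
\item $1,2,1$ if $x$ and $y$ are true, since $z$ is then true;
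\item $2,3,3$ if $x$ and $y$ are false, since $z$ is then false;
\item $2,2,1$ or $2,2,3$ if $x$ is false and $y$ is true.
\end{itemize}
So the label of $a_\tau$ is never opposite to that of $b_x^+$, $b_y^-$ or $z$.
Moreover, in all cases exactly one odd label appears on the edge $a_\tau b_x^+$,
possibly at both ends. We give this label to $w_\tau^+$. We label $w_\tau^-$ in
the same way from the edge $a_\tau b_y^-$. The edges of (E4) are now respected.
Finally, for each $m\in M^*\setminus X$, we use the row of
Table~\ref{tab:labels} that agrees with the label of $m$.

Both rows of the table respect the edges of (E3). All labels in $M$ are odd and
no vertex of $A$ is labelled $2$. All labels in $B^+$ lie in $\{1,2\}$, and all
labels in $B^-$ lie in $\{2,3\}$. So the edges of (E1) and (E2) are respected as
well.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has an onto labelling, then there is a solution.
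\end{lemma}

\begin{proof}
Let $\varphi$ be an onto labelling of $G$. We may assume that $\varphi(s)=0$.

\begin{claim}
We have $\varphi(t)=2$.
\end{claim}

\begin{claimproof}
Every vertex lies in $N[s]\cup N[t]$. So if $\varphi(t)=0$, then the label $2$
is not used. Suppose that $\varphi(t)$ is odd. Up to replacing $\varphi$ with
$-\varphi$, we have $\varphi(t)=1$. Then all labels in $M$ lie in $\{0,1\}$, the
label $3$ appears only in $A$, and the label $2$ appears only in $B$. By
Lemmas~\ref{lem:edges} and~\ref{lem:shape}, some edge has its ends labelled $2$
and $3$. This edge joins $A$ to $B$, so its ends have a common neighbour in $M$.
That neighbour is labelled $2$ or $3$, a contradiction.
\end{claimproof}

It follows that all labels in $M$ are odd. Up to replacing $\varphi$ with
$-\varphi$, we may assume that $\varphi(\top)=1$.

\begin{claim}
We have $\varphi(\bot)=3$.
\end{claim}

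\begin{claimproof}
Suppose that $\varphi(\bot)=1$, and that some $m\in M^*$ is labelled $3$. The
neighbours $s,\top,m$ of $a_m^+$ are labelled $0,1,3$, so $\varphi(a_m^+)=0$.
The neighbours $a_m^+,\bot,t,m$ of $b_m^-$ then carry all four labels, which is
impossible. Hence every vertex of $M$ is labelled $1$. As every other vertex has
a neighbour in $M$, the label $3$ is not used, a contradiction.
\end{claimproof}

Call $m\in M$ true if $\varphi(m)=1$, and false if $\varphi(m)=3$. Thus $\top$
is true and $\bot$ is false.

\begin{claim}\label{cl:table}
For every $m\in M^*$, the labels of $b_m^+$ and $b_m^-$ are those given in
Table~\ref{tab:labels}.
\end{claim}

\begin{claimproof}
Suppose that $m$ is true. The neighbours $m,t,\bot$ of $b_m^-$ are labelled
$1,2,3$, so $\varphi(b_m^-)=2$. The neighbours $\bot,s,m$ of $a_m^-$ are
labelled $3,0,1$, so $\varphi(a_m^-)=0$. The neighbours $a_m^-,\top,t$ of
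$b_m^+$ are then labelled $0,1,2$, so $\varphi(b_m^+)=1$. When $m$ is false, the
same argument applies after exchanging $+$ with $-$, $\top$ with $\bot$, and the
label $1$ with the label $3$.
\end{claimproof}

Let $\tau=(x,y,z)\in\mathcal R$, and suppose that the value of $z$ differs from
those of both $x$ and $y$. By Claim~\ref{cl:table}, the neighbours
$s,b_x^+,b_y^-,z$ of $a_\tau$ are labelled $0,1,2,3$ if $z$ is false, and
$0,2,3,1$ if $z$ is true. Either way no label is available for $a_\tau$, a
contradiction. So the values on $X$ form a solution.
\end{proof}

The theorem follows from Lemmas~\ref{lem:labelling}, \ref{lem:shape},
\ref{lem:complete} and~\ref{lem:sound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is clearly in NP. Given a formula $\Phi$ with $p$ variables and $q$
clauses, let $G$ be the graph of Theorem~\ref{thm:reduction}. By
Theorem~\ref{thm:tripling}, the graph $T(G)$ has a disconnected cut if and only
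if $\Phi$ is satisfiable. It has diameter two and $O(p+q)$ vertices, and it
comes with a $3$-colouring. This proves NP-completeness. Impagliazzo, Paturi and
Zane~\cite{IPZ} showed that, under ETH, \textsc{3-Sat} cannot be solved in time
$2^{o(p+q)}$. The lower bound follows.
\end{proof}

Corollary~\ref{cor:H} follows from Theorem~\ref{thm:main} when $H$ is not
$3$-colourable, and from Theorem~\ref{thm:reduction} when $H$ contains an
induced $P_{20}$.

\section{An algorithm for bounded independence number}\label{sec:algorithm}

Both $G$ and $T(G)$ contain large independent sets. We now observe that this
cannot be avoided. The algorithm combines small dominating sets with the
classical reduction to \textsc{2-Sat} for lists of size two~\cite{Edwards}. It
extends the result of Dantas, Maffray and Silva~\cite{DMS} on $2K_2$-partitions
of $K_4$-free graphs, which is the case $r=3$ in the complement.

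\begin{theorem}\label{thm:algorithm}
\DC{} can be solved in time $n^{4r+O(1)}$ on $n$-vertex graphs of independence
number at most $r$.
\end{theorem}

\begin{proof}
Go through all choices of four disjoint non-empty vertex sets $D_0,D_1,D_2,D_3$
of size at most $r$, indexed by $\Z_4$. There are at most $n^{4r}$ choices. For
each of them, let $L(v)=\{i\}$ if $v\in D_i$, and for every other vertex $v$ let
\[
L(v)=\{i\in\Z_4 : v\text{ has a neighbour in }D_i\text{ and none in }D_{i+2}\}.
\]
No list contains two opposite labels, so every list has size at most two. We
look for a labelling in which each vertex takes a label from its list. If no
list is empty, this is an instance of \textsc{2-Sat}: the choice at a vertex is
a Boolean variable, and each pair of opposite labels on an edge is excluded by a
clause with at most two literals. We accept if a labelling is found for some
choice of the sets.

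Any labelling found in this way is onto, since the sets $D_i$ are non-empty.
Conversely, let $\varphi$ be an onto labelling, and let $D_i$ be a maximal
independent subset of $\varphi^{-1}(i)$ for each $i$. These sets are disjoint
and non-empty, and have size at most $r$. A vertex of
$\varphi^{-1}(i)\setminus D_i$ has a neighbour in $D_i$ by maximality, and has
none in $D_{i+2}$. So $\varphi$ respects the lists, and the algorithm accepts.
We conclude by Lemma~\ref{lem:labelling}.
\end{proof}

\section{Conclusion}

The complexity of \DC{} on $H$-free graphs is now known whenever $H$ has at most
four vertices, is edgeless, is not $3$-colourable, or contains a long induced
path. We made no effort to optimise the length of this path, and it would be
interesting to find the least $k$ for which the problem is hard on $P_k$-free
graphs.

Tripling removes all cliques on four vertices, but it turns every edge into an
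induced $K_{2,2,2}$. The majority vote relies on this density, and we do not
know whether it can be dispensed with.

\begin{question}
Is \DC{} NP-complete on $3$-colourable graphs with no induced $K_{2,2,2}$?
\end{question}

\end{document}
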